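\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\Autz}{\operatorname{Aut}^\circ}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
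\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\sd}{\mathbin{\triangle}}

\title[Quadric fibrations and maximal subgroups]{The maximal subgroups of $\Cr_n$ defined by\\ quadric fibrations over the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq4$ we classify, up to conjugacy, the maximal connected algebraic subgroups of the Cremona group $\Cr_n$ that are automorphism groups of quadric fibrations over $\PP^1$. We also prove that the connected automorphism groups of all such fibrations lie in maximal subgroups exactly when $n=4$ or $n=6$.
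\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kk$ denotes an algebraically closed field of characteristic zero.

A connected algebraic subgroup of $\Cr_n(\kk)=\Bir(\PP^n)$ is called \emph{maximal} if it lies in no larger one. For a rational projective $n$-fold $X$, the group $\Autz(X)$ is a subgroup of $\Cr_n(\kk)$ up to conjugacy, and one would like to know when it is maximal.

The maximal subgroups were listed by Enriques \cite{Enr} for $n=2$ and by Umemura \cite{Ume} for $n=3$; see \cite{BFT} for a treatment through the Minimal Model Program. In higher dimension, Demazure \cite{Dem} studied the subgroups of rank $n$. Blanc and Floris \cite{BF} reduced four-dimensional Mori fibrations over $\PP^1$ with fibres of Picard rank at least two to a few cases, among which are quadric fibrations. For $n\geq4$ some connected algebraic subgroups lie in no maximal one \cite{FFZ,Kol}.

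The closest earlier work is that of Floris and Zikas \cite{FZ} on the \emph{Umemura quadric fibrations}
\[
q(x_0,\dots,x_{n-1})+g(t_0,t_1)x_n^2=0,
\]
where $q$ is a constant non-degenerate form. They reduce to square-free $g$, prove that the group is then maximal exactly when $g$ is constant or has at least four roots, and show that its conjugacy class determines $g$ up to $\PGL_2$.

Here we drop all restrictions on the equation. A \emph{quadric fibration} is a normal projective variety $X$ of dimension $n\geq4$ with a morphism to $\PP^1$ whose generic fibre is a smooth quadric in $\PP^n_K$, where $K=\kk(t)$. It is rational by Tsen's theorem. Two families will appear; our projective bundles parametrise lines.

For integers $0=a_0\leq a_1\leq\dots\leq a_n$ with $a_i+a_{n-i}=a_n$, put
\[
\cB_\ba=\Big\{\sum_{i=0}^n x_ix_{n-i}=0\Big\}\subset\PP\Big(\bigoplus_{i=0}^n\OO_{\PP^1}(a_i)\Big).
\]

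Next let $r\geq2$, and let $\bn=(n_1,\dots,n_r)$ be positive integers with sum $n+1$, none equal to $2$ and at most one equal to $1$. Let $(V_i,q_i)$ be a non-degenerate quadratic space of dimension $n_i$. Let $\bg=(g_1,\dots,g_r)$ be pairwise non-proportional square-free binary forms whose degrees have the same parity. Denote by $\cQ_{\bn,\bg}$ the normalisation of the horizontal component of
\[
\Big\{\sum_{i=1}^r g_i(t_0,t_1)\,q_i(x_i)=0\Big\}\subset\PP\Big(\bigoplus_{i=1}^rV_i\otimes\OO_{\PP^1}\big(-\lfloor\tfrac12\deg g_i\rfloor\big)\Big),
\]
and by $G_{\bn,\bg}$ the image of $\prod\SO(V_i)$ in $\Autz(\cQ_{\bn,\bg})$. Let $D_i$ be the set of roots of $g_i$, and let $\Sigma_{ij}=D_i\sd D_j$ be the symmetric difference. A \emph{shift} replaces every $D_i$ by $D_i\sd D$ for one finite set $D$. It changes neither the generic fibre, nor the group, nor the $\Sigma_{ij}$. We call $(\bn,\bg)$ \emph{exceptional} if, after a shift and a renumbering, one of the following holds:
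\begin{itemize}
\item[(E1)] all the $g_i$ are linear;
\item[(E2)] $n_r=1$, the forms $g_1,\dots,g_{r-1}$ are linear, and $g_r$ is a cubic divisible by $g_1$.
\end{itemize}

\begin{introtheorem}[= Theorem \ref{thm:main}]
Let $n\geq4$.
\begin{enumerate}
\item $\Autz(\cB_\ba)$ is maximal if and only if $a_1=0$, and $G_{\bn,\bg}$ is maximal if and only if $(\bn,\bg)$ is not exceptional.
\item If $X$ is any quadric fibration and $\Autz(X)$ is maximal, then $\Autz(X)$ is conjugate to one of these groups.
\item Two of these maximal groups are conjugate if and only if either both are of the first kind with $\ba=\ba'$, or both are of the second kind and, after renumbering, $\bn=\bn'$ and some $\alpha\in\PGL_2(\kk)$ satisfies $\alpha(\Sigma_{ij})=\Sigma'_{ij}$ for all $i,j$.
\end{enumerate}
\end{introtheorem}

A maximal $G_{\bn,\bg}$ is of course equal to $\Autz(\cQ_{\bn,\bg})$. The maximal groups of \cite{FZ} are the cases $\ba=0$ and $\bn=(n,1)$. Since $(\bn,\bg)$ is never exceptional when some $|\Sigma_{ij}|\geq6$, every $\bn$ gives maximal subgroups depending on arbitrarily many moduli. Their general orbits have codimension $r-1$.

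By \cite{FZ}, the group of an Umemura quadric fibration always lies in a maximal subgroup. For general quadric fibrations this depends on the dimension.

\begin{introtheorem}[= Theorem \ref{thm:contain}]
All the groups $\Autz(\cB_\ba)$ and $G_{\bn,\bg}$ lie in maximal subgroups. For $n\geq4$, the same holds for $\Autz(X)$ for all $n$-dimensional quadric fibrations $X$ if and only if $n\in\{4,6\}$.
\end{introtheorem}

We do not give a containment criterion for each individual fibration in the remaining dimensions.

Unlike \cite{FZ}, we do not use the Sarkisov program. A computation with vector fields transfers the questions on $G_{\bn,\bg}$ to the variety $\sum g_iy_i^2=0$ with its finite group of sign changes. For $r=3$ these are the conic bundles with an action of $(\mathbb Z/2)^2$ studied by Beauville \cite{Bea} and Blanc \cite{Bla}. For general $r$ we use fixed divisors which cannot be contracted, an idea taken from the incompressible symbols of Kresch and Tschinkel \cite{KT}, and a version of the classical adjoint systems of a fixed curve. Enlarging a unipotent radical by allowing poles on an invariant divisor is the mechanism of \cite{FoZ,FFZ,Kol}.

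Section \ref{sec:prelim} gathers general facts on group actions. Section \ref{sec:fibrations} reduces the problem to the two families and studies their equivariant geometry. Section \ref{sec:max} proves the two theorems.

\section{Preliminary results}\label{sec:prelim}

We use freely that algebraic subgroups of $\Cr_n(\kk)$ are linear, that a birational action of a linear algebraic group is regular on some smooth projective model, and Blanchard's lemma; see \cite{BFT}.

\subsection{Vector fields}

\begin{lemma}\label{lem:poles}
Let $X$ be normal and projective, and let $G\subset G'\subset\Bir(X)$ be connected algebraic groups with $G\subset\Autz(X)$. The poles of the vector fields in $\Lie G'$ lie on a $G$-stable divisor. In particular, if $\Autz(X)$ stabilises no prime divisor, then it is maximal.
\end{lemma}

\begin{proof}
The space $\Lie G'$ is finite-dimensional and $G$-stable, so the union of its polar divisors is a $G$-stable divisor. If it is empty, then $\Lie G'\subset H^0(X,T_X)=\Lie\Autz(X)$.
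\end{proof}

\begin{lemma}\label{lem:current}
Let $\mathfrak s$ be a semisimple Lie algebra and $A$ a $\kk$-domain. A finite-dimensional subalgebra of $\mathfrak s\otimes A$ containing $\mathfrak s$ equals $\mathfrak s$.
\end{lemma}

\begin{proof}
By Schur's lemma it is $\bigoplus\mathfrak s_j\otimes A_j$, where the $\mathfrak s_j$ are the simple ideals. Each $A_j$ is a finite-dimensional subalgebra of $A$, hence equals $\kk$.
\end{proof}

\subsection{Ruled actions}

\begin{definition}
Let a finite abelian group $\Gamma$ act on a variety $Y$. We say that $Y$ is \emph{$\Gamma$-ruled} if some subgroup $\GG_m\subset\Bir(Y)$ commutes with $\Gamma$. The \emph{inertia} of a prime divisor over $Y$ is the subgroup of $\Gamma$ fixing it pointwise.
\end{definition}

\begin{lemma}\label{lem:ruled}
\begin{enumerate}
\item If $\Gamma$ normalises a subgroup $\GG_a\subset\Bir(Y)$, then $Y$ is $\Gamma$-ruled.
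\item A $\Gamma$-stable prime divisor over $Y$ which is not $\Gamma$-ruled appears on every smooth projective $\Gamma$-model of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\kk(Y)=F(s)$, where $F$ is the field of invariants and $\GG_a$ translates $s$. There is a character $\chi$ with $\gamma s\in\chi(\gamma)s+F$. By averaging we may assume $\gamma s=\chi(\gamma)s$. Scaling $s$ then commutes with $\Gamma$.

(2) Otherwise the divisor is reached by repeatedly blowing up its centre \cite[Lemma 2.45]{KM}. It is then birational to $\PP(N)$, where $N$ is a vector space of dimension at least two over the function field of the last centre, with a semilinear action of $\Gamma$. As $N$ is spanned by $\Gamma$-eigenvectors, it has a basis of eigenvectors. Scaling one of them commutes with $\Gamma$.
\end{proof}

\subsection{An action on a three-dimensional torus}

\begin{lemma}\label{lem:tetra}
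Let $\Gamma=\langle\sigma_1,\sigma_2,\sigma_3\rangle$ act on $Y=\GG_m^3/\{\pm(1,1,1)\}$, with $\sigma_i$ inverting the coordinate $u_i$. No subgroup $T\cong\GG_m$ of $\Bir(Y)$ normalised by $\Gamma$ meets $\Gamma$ non-trivially, and $Y$ is not $\Gamma$-ruled.
\end{lemma}

\begin{proof}
The character lattice $M$ of $Y$ is that of $\SL_2^3/\mu_2$, with its Weyl group action. A semisimple group over $\kk$ is stably Cayley if and only if its character lattice is the kernel of a surjection of permutation lattices \cite[Theorem 1.27]{LPR}. Such a group is a direct product of simple groups and copies of $\SO_4$ \cite{BKLR,BK}. Hence $M$ is not such a kernel. For a smooth projective toric $\Gamma$-model $W$ there is an exact sequence $0\to M\to P\to\Pic W\to0$ with $P$ a permutation lattice, so $\Pic W$ is not stably permutation. The same then holds for every smooth projective $\Gamma$-model, since $\Pic W$ changes only by permutation summands.

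On the other hand, $(\alpha,\beta,\gamma,\delta)=u_3(u_1,u_1^{-1},u_2,u_2^{-1})$ maps $Y$ birationally onto $\alpha\beta=\gamma\delta$. The functions $\alpha-\beta$, $\gamma-\delta$ and $\alpha+\beta-\gamma-\delta$ generate $\kk(Y)$ and linearise $\langle\sigma_1,\sigma_2\rangle$. By symmetry, $\Pic W$ is stably permutation for each $\langle\sigma_i,\sigma_j\rangle$. Every subgroup of order two has one of these as a complement. So no element of order two acts trivially on $\Pic W$. Choosing $W$ on which $T$ acts gives the first claim.

Suppose that $T$ commutes with $\Gamma$. As $\Gamma$ fixes a point of $Y$, it fixes a point of $W$ \cite[Proposition A.2]{RY}. On the tangent space there, $\Gamma$ is the group of all diagonal sign changes. The fixed point is therefore isolated, so $T$ fixes it and acts diagonally and faithfully on the tangent space. The involution of $T$ then lies in $\Gamma$, a contradiction.
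\end{proof}

\section{Quadric fibrations}\label{sec:fibrations}

\subsection{Definitions and basic properties}

Let $Y_\bg$ be the variety $\sum g_iy_i^2=0$ of dimension $r-1$, obtained by taking all $n_i=1$ in the definition of $\cQ_{\bn,\bg}$. We regard it up to birational maps equivariant for $\Gamma=\mu_2^r/\mu_2$. This group is generated by the sign changes $\sigma_i\colon y_i\mapsto-y_i$, with $\prod\sigma_i=1$. For a set $J$ of at least two indices we write $\bg_J$ and $Y_J$ for the sub-tuple and its variety, and $\hat k$ denotes the complement of $\{k\}$. The curve $C_{ij}=Y_{\{i,j\}}$ is the double cover of $\PP^1$ branched over $\Sigma_{ij}$.

\begin{definition}
Two indices $i\ne j$ are \emph{near} if $|\Sigma_{ij}|=2$, and \emph{far} otherwise. The tuple $\bg$ is \emph{linear} if it satisfies (E1). It is \emph{tetrahedral} if $r=4$ and, after a shift, the $D_i$ are $\{a\},\{b\},\{c\},\{a,b,c\}$.
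\end{definition}

\begin{lemma}\label{lem:near}
A tuple without far pairs is linear or tetrahedral.
\end{lemma}

\begin{proof}
Shift so that $D_1=\{a\}$ and $D_2=\{b\}$. A set near both is $\{c\}$ or $\{a,b,c\}$. If only one of these kinds occurs, the tuple is linear. Finally, $\{c\}$ and $\{a,b,d\}$ are near only if $c=d$.
\end{proof}

\begin{lemma}\label{lem:pencil}
Let $g_1,\dots,g_{r-1}$ be linear, $g_r$ cubic and $n_r=1$; the other $n_i\geq1$ may be arbitrary. Write $g_r=-9m_1m_2m_3$ with linear forms $m_j$ of sum zero. Then $\cQ_{\bn,\bg}$ is birational, equivariantly for $\prod_{i<r}\mathrm O(V_i)$, to a component of the base locus of the pencil
\[
\sum_{i<r}g_i(\lambda)q_i(x_i)+\sum_{j=1}^3m_j(\lambda)w_j^2,\qquad\lambda\in\PP^1.
\]
\end{lemma}

\begin{proof}
Setting $x_r=1$ identifies $\cQ_{\bn,\bg}$ birationally with the cubic hypersurface $\sum_{i<r}g_i(t)q_i(x_i)+g_r(t)=0$, where $t=(t_0,t_1)$. Substitute $w_j=s+m_{j+1}(t)-m_{j+2}(t)$, with indices modulo $3$. The pencil has degree one in $s$, and the coefficient of $s$ is a non-zero multiple of $\det(\lambda,t)$. The equation for $\lambda=t$ is the cubic, and any other one determines $s$.
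\end{proof}

In the tetrahedral case $Y_\bg$ is thus birational to $y_1^2+w_1^2=y_2^2+w_2^2=y_3^2+w_3^2$. Scale the common value to $1$ and put $u_j=w_j+\sqrt{-1}\,y_j$. This gives the $\Gamma$-variety of Lemma \ref{lem:tetra}.

\subsection{Automorphism groups of the smooth bundles}

\begin{remark}\label{rem:transitive}
Let $\cW=\OO(a)^{\oplus w}$. Give $\cW\oplus\cV\oplus(\cW^\vee\otimes\cL)$ a quadratic form $\langle x,y\rangle+q(z)$ with values in a line bundle $\cL$, where $(x,z,y)$ are the three components. Sections $A$ of $\cW\otimes\cV\otimes\cL^{-1}$ act by isometries $z\mapsto z+Ay$, with a correction in $x$. Sections $B$ of $\Lambda^2\cW\otimes\cL^{-1}$ act by $x\mapsto x+By$. If these two bundles are globally generated, we can move an isotropic vector with $y\neq0$ first to $z=0$ and then to $x=0$. Together with $\GL_w$, these maps are transitive on the part $\{y\neq0\}$ of each fibre of the quadric fibration.
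\end{remark}

\begin{proposition}\label{prop:smooth}
The group $\Autz(\cB_\ba)$ has a dense orbit. It is maximal if and only if $a_1=0$, and in that case its conjugacy class determines $\ba$.
\end{proposition}

\begin{proof}
The action of $\SL_2$ on $\PP^1$ lifts to $\cB_\ba$, and $\cB_0$ is homogeneous. If $\ba\neq0$, apply Remark \ref{rem:transitive} to the sum $\cW$ of the summands of degree $a_n$ of $\cE=\bigoplus\OO(a_i)$. The open set $\{y\neq0\}$ lies in one orbit. Its complement has codimension $w$ if $\cV\neq0$, and $w-1\geq2$ if $\cV=0$. Now $a_1=0$ means $w\geq2$, and then Lemma \ref{lem:poles} gives maximality.

If $a_1>0$, then $\cW$ is the line subbundle of largest degree, so it is invariant. Projecting from it conjugates $\Autz(\cB_\ba)$ into $\Autz(\PP(\cE/\cW))$. The latter has rank $n$, while the former has rank at most $\lfloor\frac{n+1}2\rfloor+1<n$.

A map conjugating two of the maximal groups is an isomorphism of the open orbits, hence an isomorphism in codimension one. It therefore identifies the Cox rings $\kk[t_0,t_1,x_0,\dots,x_n]/(\sum x_ix_{n-i})$. In a basis $F,H$ of the Picard group, the minimal generators have degrees $F,F$ and $H+a_iF$. The classes $F$ and $H$ span the effective cone, so they are preserved or exchanged. An exchange would force $\ba=(0,0,1,1)$, which $n\geq4$ excludes. So $\ba=\ba'$.
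\end{proof}

\subsection{A structural result}\label{sec:structure}

Let a connected linear group $G$ act faithfully on a smooth quadric bundle $X_U\to U$ of total dimension $n$ over a dense open set $U\subset\PP^1$, compatibly with an action on $\PP^1$. This applies to $\Autz(X)$ for every quadric fibration $X$. A finite cover of $G$ linearises $\OO(1)$. So $X_U\subset\PP(\cE)$ is given by an equivariant quadratic form on an equivariant bundle $\cE$, with values in a line bundle. Call $G$ \emph{isotropic} if $\cE$ has a non-zero invariant totally isotropic subbundle. A birational map is \emph{fibrewise biregular} if it is an isomorphism of generic fibres over $K$.

\begin{proposition}\label{prop:structure}
\begin{enumerate}
\item If $G$ is transitive on $\PP^1$, then $X_U\cong\cB_\ba$ for some $\ba$.
\item If $G$ is isotropic and not transitive on $\PP^1$, it is not maximal.
\item In the remaining cases, either $G$ is conjugate to a proper subgroup of $\PGL_{n+1}$, or a fibrewise biregular map conjugates it into $\Autz(\cB_0)$, into some $G_{\bn,\bg}$, or into an isotropic group acting trivially on $\PP^1$.
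\end{enumerate}
\end{proposition}

\begin{proof}
(1) Here $U=\PP^1$. The structure group reduces to $\mathrm{PSO}_{n+1}$, as $\PP^1$ is simply connected, and then to a maximal torus \cite{Gro}. This gives $\cB_\ba$.

(2) Removing a fixed point, we may assume $U$ affine. In each fibre take the centre of the unipotent radical of the stabiliser of the isotropic subspace. These centres form a non-zero equivariant vector bundle, whose sections act faithfully on $X_U$. The space of sections is a rational $G$-module of infinite dimension. Choose a finite-dimensional submodule $N$ with $\dim N>\dim G$. The image of $N\rtimes G$ is larger than $G$.

(3) Let $(V,q)$ be the generic fibre of $\cE$. A non-trivial normal unipotent subgroup $N$ acting trivially on $\PP^1$ would give the non-zero invariant isotropic subspace $V^N\cap(V^N)^\perp$. So the unipotent radical of $G$ maps isomorphically onto that of the solvable image $\bar G\subset\PGL_2$.

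If this radical is $\GG_a$, it trivialises the bundle over $\mathbb A^1$. Then $G$ acts on the quotient, which is a quadric, and on $\PP^1$. Hence $G\subset\Autz(\cB_0)$.

If $\bar G=\GG_m$, then $G$ is reductive, and $G=G_0Z$ with $Z\cong\GG_m$ central and $G_0$ connected and trivial on $\PP^1$. Over the open orbit the bundle is $(Q\times Z)/\mu_d$, where $Q$ is a fibre and $\mu_d$ acts faithfully on $Q$. Represent a generator of $\mu_d$ by an isometry. Its eigenspaces are $G_0$-stable, and those with eigenvalue different from $\pm1$ are isotropic. Hence $d\leq2$. If $d=1$, then $G\subset\Autz(\cB_0)$. If $d=2$, split $x=(x_+,x_-)$ according to the eigenvalues. The birational map $([x_+:x_-],\lambda)\mapsto[x_+:\lambda x_-]$ conjugates $G$ to a proper subgroup of $\PGL_{n+1}$.

If $\bar G=1$, every invariant subspace of $V$ is non-degenerate. So $V$ is an orthogonal sum of subspaces $V_i\otimes K$, with $V_i$ irreducible representations over $\kk$. By Schur's lemma $q=\sum g_iq_i$, with $g_i\in K^*$ and $q_i$ defined over $\kk$. Thus $G$ lies in the image of $\prod\SO(V_i)$. We enlarge this product by two moves. If $g_i/g_j$ is a square, merge the two blocks. If two blocks have dimension one, their sum represents the coefficient of a third block by Tsen's theorem; rediagonalise it and merge. Both moves lower the number of blocks. We end with a single block, or with a block of dimension two, which makes the group isotropic, or with some $G_{\bn,\bg}$.
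\end{proof}

\subsection{Groups containing $G_{\bn,\bg}$}

Put $G=G_{\bn,\bg}$, $Y=Y_\bg$ and $I=\{i\mid n_i\geq3\}$. For $i\in I$ let $\Sph_i=\{q_i=1\}\subset V_i$, choose $o_i\in\Sph_i$, and let $H_i\subset\SO(V_i)$ be its stabiliser. Put $x_i=1$ if $i\notin I$. The map $(x,y)\mapsto[y_1x_1:\dots:y_rx_r]$ identifies a dense $G$-stable open subset of $\cQ_{\bn,\bg}$ with
\begin{equation}\label{eq:model}
\Big(\prod_{i\in I}\Sph_i\times Y^\circ\Big)\Big/\mu_2^I,
\end{equation}
where $Y^\circ\subset Y$ is open and the $i$-th generator acts by $-1$ on $\Sph_i$ and by $\sigma_i$ on $Y^\circ$. The fixed locus of $\prod H_i$ is $Y^\circ$, and the normaliser of $H_i$ in $\SO(V_i)$ acts on it through $\langle\sigma_i\rangle$. These $\sigma_i$ generate $\Gamma$.

\begin{proposition}\label{prop:over}
Assume that $Y$ is not $\Gamma$-ruled, and let $G'\supset G$ be a connected algebraic subgroup of $\Cr_n(\kk)$. Then $\dim G'$ is bounded in terms of $\bn$. If $G'\neq G$, there is a subgroup $T\cong\GG_m$ of $\Bir(Y)$, normalised but not centralised by $\Gamma$, such that every $\sigma_i$ with $i\in I$ which inverts $T$ acts trivially on $\kk(Y)^T$.
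\end{proposition}

\begin{proof}
\emph{Step 1. Restriction to fixed loci.}
By Lemma \ref{lem:poles}, after shrinking $Y^\circ$ we may view $\Lie G'$ as an algebra of regular $\mu_2^I$-invariant vector fields on $\prod\Sph_i\times Y^\circ$. For $J\subset I$, set $x_j=o_j$ and discard the components along $\Sph_j$, for all $j\in J$. This operation is invariant under the reductive group $H_J=\prod_{j\in J}H_j$, so it factors through the projection onto $(\Lie G')^{H_J}$. On that subalgebra it is the restriction to the fixed locus of $H_J$. Its image is therefore the Lie algebra of a linear algebraic group acting birationally on this locus, namely the image of the connected centraliser of $H_J$.

For $J=I$ we get a $\Gamma$-stable algebra $\fd$ of vector fields on $Y$. For a $\Gamma$-eigenvector $\partial\in\fd$, let $T_\partial$ be the smallest algebraic subgroup whose Lie algebra contains $\partial$. It is the product of a torus with at most one $\GG_a$, and each element of $\Gamma$ centralises or inverts it. By the hypothesis and Lemma \ref{lem:ruled}(1),
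\begin{equation}\label{eq:toral}
T_\partial\text{ is a torus, and }\fd^\Gamma=0.
\end{equation}

Fix $i\in I$ until the end of Step 3. For $J=I\setminus\{i\}$ we get an algebra $\fl\supset\so(V_i)$ of vector fields on $X_i=(\Sph_i\times Y^\circ)/\mu_2$. It is stable under $\Gamma_i=\langle\sigma_j\mid j\in J\rangle$.

\emph{Step 2. The part of top degree.}
Write $q_i=2zz^-+(x_0,x_0)$ with $x_0\in V_0$ and $\dim V_0=n_i-2$. Use the coordinates $\rho=1/z$ and $u=x_0/z$ on $\Sph_i$, with $o_i=(1,0)$. The antipodal map is $\rho\mapsto-\rho$. The algebra $\so(V_i)$ contains, for $e\in V_0$, the translation $\partial_e$ of $u$ and the fields
\[
\delta=\rho\partial_\rho+u\cdot\partial_u,\qquad F_e=2(e,u)\delta-\big((u,u)-\rho^2\big)\partial_e.
\]
Grade $\fl$ by $\fl_m=\{\xi\mid[\xi,\delta]=m\xi\}$, so that $\partial_e$ has degree $1$ and $F_e$ has degree $-1$. Let $d\geq1$ be the top degree, and let $\xi\in\fl_d$ be a $\Gamma_i$-eigenvector. It commutes with all $\partial_e$, so
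\[
\xi=\rho^{-d}\partial+\rho^{1-d}(b\,\partial_\rho+\partial_h),\qquad\partial\in\fd,\quad b\in\kk(Y),\quad h\in V_0\otimes\kk(Y).
\]
Here $\partial$ and $b$ transform under the same character of $\Gamma$, which takes the value $(-1)^d$ on $\sigma_i$. Denote the derivative along $\partial$ by a prime. One computes
\[
-\tfrac12[F_e,\xi]=d\,(e,u)\,\xi+\rho^{1-d}\big((e,h)\delta-((h,u)-b\rho)\partial_e\big).
\]
Hence the value along $u=0$ of $\xi_e=-\frac12[\xi,[F_e,\xi]]\in\fl_{2d-1}$ is
\begin{equation}\label{eq:bracket}
\begin{split}
2d\,(e,h)\rho^{1-2d}\partial+\rho^{2-2d}\Big(&\big(e,h'+(d+1)bh\big)\partial_\rho\\
&+2d\,(e,h)\partial_h+\big(c-(h,h)\big)\partial_e\Big),
\end{split}
\end{equation}
where $c=b'+(2-d)b^2$.

Let $d\geq2$, so that $\xi_e=0$. If $h\neq0$, we get in turn $\partial=0$, then $b=0$, and then $2d(e,h)h=(h,h)e$ for all $e$. Taking $e=h$ gives $(h,h)=0$, and then $h=0$, a contradiction. So $h=0$ and $c=0$.

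Let $d=1$. Then \eqref{eq:bracket} holds for all $u$, and we claim that $h$ is constant. If $n_i\geq4$, decomposing under $\SO(V_0)$ gives $\partial_h\in\fl$, and Lemma \ref{lem:current} applies to $\fl\cap(\so(V_i)\otimes\kk(Y))$. If $n_i=3$, then $h$ is a function, and for $e=1$ we have
\[
\xi_1=2h\rho^{-1}\partial+(h'+2bh)\partial_\rho+(h^2+b^2+b')\partial_u.
\]
When $\partial=0$, the operation $\xi\mapsto\xi_1$ squares $h+b$ and $h-b$. Both are then constant, as $\fl$ is finite-dimensional. When $\partial\neq0$, the $Y$-component of $[\xi,\xi_1]\in\fl_2=0$ is $3h'\rho^{-2}\partial$. So $\partial$ and $h\partial$ are commuting eigenvectors in $\fd$. By \eqref{eq:toral} they lie in the Lie algebra of a single torus. This torus acts generically freely, so $h$ is constant. The claim follows. Subtracting $\partial_h$, we may assume $h=0$. Then $\xi_e=c\,\partial_e$, so $c$ is constant by the claim.

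In all cases $\fl_d$ is spanned, modulo $\so(V_i)$, by eigenvectors
\begin{equation}\label{eq:normal}
\xi=\rho^{-d}(\partial+b\rho\,\partial_\rho)\quad\text{with }c\in\kk,\text{ and }c=0\text{ if }d\geq2.
\end{equation}

\emph{Step 3. The flow of $\xi$.}
Let $\xi\neq0$ be as in \eqref{eq:normal}. It has non-zero degree, so it generates a group $\GG_a$. Therefore the series $f(s)=\exp(s\xi)f$ is rational in $s$ for $f\in\kk(X_i)$, and algebraic for $f\in\kk(\Sph_i\times Y)$. From $\xi(\rho^2)=2b\rho^{2-d}$ and $\xi(b\rho^{2-d})=c$ we get
\[
\rho(s)^2=\rho^2+2b\rho^{2-d}s+cs^2.
\]
If $b\neq0$, this polynomial has a simple root. Indeed, when $c\neq0$ we have $\sigma_ib=-b$, so $b^2\neq c$. A non-zero $f\in\kk(Y)$ with $f'=0$ and $\sigma_if=-f$ would give $f\rho\in\kk(X_i)$, making $\rho(s)$ rational. So if $b\neq0$, then $\sigma_i$ acts trivially on $\ker\partial=\kk(Y)^{T_\partial}$. In particular $\partial\neq0$, whether or not $b$ vanishes.

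Take a semi-invariant $f$ of $T_\partial$ with $f'=\mu f$ and $\mu\neq0$. The form
\[
\mathrm d\log f(s)=\mu\,\rho(s)^{-d}\,\mathrm ds
\]
is the logarithmic differential of an algebraic function. So it has only simple poles, with rational residues. This excludes $b=0$. If $b\neq0$ and $c=0$, the form is $\mu b^{-1}\rho^{d-2}\rho(s)^{1-d}\,\mathrm d\rho(s)$. Then $d=2$ and $b$ is constant, so $\partial$ is $\Gamma$-invariant, against \eqref{eq:toral}. Hence $c\neq0$ and $d=1$. The residues at infinity show that all weights $\mu$ lie in $\mathbb Q\sqrt c$, so $T_\partial\cong\GG_m$.

The ring $\kk[\Sph_i]$ is the sum of the spaces of harmonic polynomials, whose top $\delta$-degrees are $0,1,2,\dots$. As $d=1$, the $Y$-components of $\fl$ form the space $\fd^+\oplus(V_i^\vee\otimes\fd^-)$, where $\fd^\pm$ are the eigenspaces of $\sigma_i$. So every $\Gamma$-eigenvector $\partial\in\fd^-$ occurs in \eqref{eq:normal}, and
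\begin{equation}\label{eq:fibrewise}
T_\partial\cong\GG_m,\quad\text{and $\sigma_i$ acts trivially on }\kk(Y)^{T_\partial}.
\end{equation}
Moreover, the fields in $\fl$ with zero $Y$-component form, modulo $\so(V_i)$, a module with no part of positive degree, hence a trivial module. Since $\Sph_i$ has no non-zero invariant vector field, they all lie in $\so(V_i)$.

\emph{Step 4. Conclusion.}
Let $\mathfrak v\subset\Lie G'$ consist of the fields with zero $Y$-component. Translating by $G$ and using $\mu_2^I$-invariance, Step 3 gives
\[
\mathfrak v\subset\bigoplus_{i\in I}\so(V_i)\otimes A_i,\qquad A_i=\bigotimes_{j\in I\setminus\{i\}}\kk[\Sph_j]^{\mu_2}.
\]
No constituent of $\so(V_i)$ is a space of even harmonics, so different summands have no common constituent. Thus $\mathfrak v$ is the sum of its intersections with them, and $\mathfrak v=\Lie G$ by Lemma \ref{lem:current}. Consequently $\Lie G'/\Lie G$ embeds in $\bigotimes_{i\in I}(\kk\oplus V_i^\vee)\otimes\fd$.

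By \eqref{eq:toral}, each $\Gamma$-eigenspace of $\fd$ is abelian and lies in the Lie algebra of a torus. Its dimension is at most $\dim Y$, which gives the bound. If $G'\neq G$, then $\fd\neq0$, and by \eqref{eq:toral} and \eqref{eq:fibrewise} we may take $T=T_\partial$ for any non-zero eigenvector $\partial$.
\end{proof}

\subsection{Equivariant geometry of $Y_\bg$}

For $r\geq3$ let $E_k$ be the horizontal divisor $y_k=0$ of $Y_\bg$. It is fixed pointwise by $\sigma_k$ and is equivariantly birational to $Y_{\hat k}$.

\begin{lemma}\label{lem:nonruled}
$Y_\bg$ is $\Gamma$-ruled if and only if $\bg$ is linear.
\end{lemma}

\begin{proof}
If $\bg$ is linear, $Y_\bg$ is birational to $\PP^{r-1}$ with a diagonal action. The tetrahedral case is Lemma \ref{lem:tetra}. By Lemma \ref{lem:near} we may assume that $1,2$ are far. We argue by induction on $r$, the case $r=2$ being clear.

Let $T\cong\GG_m$ commute with $\Gamma$ on a smooth projective model. For $k\geq3$ the divisor $E_k$ is not $\Gamma$-ruled, so it appears there, as a component of the fixed locus of $\sigma_k$. Hence $T$ preserves it, and must fix it pointwise. The group $\langle T,\sigma_k\rangle$ acts faithfully on the normal line at a general point, so $\sigma_k$ is the involution of $T$. For $r\geq4$ this gives $\sigma_3=\sigma_4$, which is false. For $r=3$ the fixed curve $E_3=C_{12}$ is birational to the quotient of a rational surface by $T$, although it has positive genus.
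\end{proof}

\begin{lemma}\label{lem:restrict}
Let $\phi\colon Y_\bg\dashrightarrow Y_{\bg'}$ be a $\Gamma$-equivariant birational map, with $r\geq3$. If $\bg_{\hat k}$ is not linear, then $\phi$ maps $E_k$ birationally onto $E'_k$.
\end{lemma}

\begin{proof}
Shift $\bg'$ so that at most $r/2$ forms vanish at any point. Near a point $t=0$ the equation is $\sum_{i\in A}g'_iy_i^2+ts=0$. Here $A$ indexes the non-vanishing forms, $|A|\geq2$, and $s=\sum_{j\notin A}(g_j'/t)y_j^2$. Blowing up the singular locus $\{y_A=t=s=0\}$ gives a smooth model. Its $\Gamma$-stable exceptional divisors are $\Gamma$-ruled, by $(t,s)\mapsto(\lambda t,\lambda^{-1}s)$. The other fibre components lie in no coordinate hyperplane, so they have trivial inertia. Thus $E_k'$ is the only candidate for the image of $E_k$, which is a divisor by Lemmas \ref{lem:ruled} and \ref{lem:nonruled}.
\end{proof}

Deleting indices one at a time, we see that $\phi$ induces $Y_J\dashrightarrow Y'_J$ whenever $\bg_J$ is not linear. So the two tuples have the same linear sub-tuples, and $|\Sigma_{ij}|=|\Sigma'_{ij}|$. For a far pair we obtain an isomorphism of double covers $C_{ij}\to C'_{ij}$, hence a M\"obius map $\alpha_{ij}\colon\Sigma_{ij}\to\Sigma'_{ij}$. A priori it depends on the order of deletion.

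For $r=3$ there is a further invariant. On a smooth projective model, call two $\Gamma$-fixed points \emph{linked} if they are joined by a chain of rational curves with non-trivial inertia, meeting in $\Gamma$-fixed points. Blowing up a fixed point replaces it by two linked ones, and blowing up any other orbit changes nothing. So linking between fixed points of non-rational fixed curves is a birational invariant.

To compute it, shift so that $D_1,D_2,D_3$ are disjoint. Then $Y_\bg$ is a smooth conic bundle, and the curves with non-trivial inertia are the $C_{ij}$. The fixed points are the nodes of the singular fibres, and $C_{ij}$ contains those over $\Sigma_{ij}$. This proves the following.

\begin{lemma}\label{lem:link}
Let $r=3$, let $\phi$ be as above, and let $|\Sigma_{ij}|=4$.
\begin{enumerate}
\item If $k$ is near both $i$ and $j$, then $\alpha_{ij}$ respects the unordered splitting $\Sigma_{ij}=\Sigma_{ik}\sqcup\Sigma_{jk}$.
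\item If $k$ is near $i$ and $|\Sigma_{jk}|=4$, then $\alpha_{ij}$ and $\alpha_{jk}$ commute with the \emph{exchange bijection} $\Sigma_{ij}\to\Sigma_{jk}$, which fixes the three common points. \qed
\end{enumerate}
\end{lemma}

Let again $r\geq3$. For $|J|=2m$ put $y_J=\prod_{j\in J}y_j$. Let $A_J$ be the space of rational $m$-canonical forms on $Y_\bg$ that transform under $\Gamma$ like $y_J$ and satisfy the following conditions: the order is at least $-m$ along every prime divisor over $Y_\bg$, and at least $0$ along those with trivial inertia. By definition, $A_J$ is an equivariant birational invariant. Choose the affine coordinate $t$ so that $\infty\notin\bigcup D_i$, and put
\[
\Omega=\operatorname{Res}\frac{\mathrm dt\wedge\sum_k(-1)^ky_k\,\mathrm dy_1\wedge\dots\widehat{\mathrm dy_k}\dots\wedge \mathrm dy_r}{y_1\cdots y_r\sum_kg_ky_k^2},\qquad\omega_{ij}=\gcd(g_i,g_j)\,y_iy_j\,\Omega.
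\]

\begin{lemma}\label{lem:forms}
\begin{enumerate}
\item The conditions along horizontal divisors alone force a form in $A_J$ to lie in $K\,y_J\Omega^m$. They hold for every $\omega_{ij}$.
\item $A_{ij}=\{f\omega_{ij}\mid f\in\kk[t],\ \deg f\leq\frac12|\Sigma_{ij}|-2\}$.
\item If $|J|=4$, no point lies in three of the $D_j$ with $j\in J$, and $\sum_{j\in J}|D_j|\geq10$, then $\dim A_J\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the generic fibre only the $E_k$ have non-trivial inertia. So the form is $P\Omega^m$ with $P\in K[y]$ of degree $2m$, and $y_J$ is the only monomial of this degree with the right character.

Let $C\to\PP^1$ be a finite cover on which all $g_k$ are squares, and put $z_k=\sqrt{g_k}\,y_k$. Then $Y_\bg$ is dominated by $C\times Q$, where $Q=\{\sum z_k^2=0\}$. For $f\in K$, the form $f\omega_{ij}$ pulls back to the product of two forms. One is $\theta=f\,\mathrm dt/\sqrt{h_{ij}}$, where $h_{ij}$ is the square-free part of $g_ig_j$. The other is a form on $Q$ with at most simple poles along the normal crossing divisor $\prod z_k=0$.

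Let $E$ be a divisor over $Y_\bg$ that is horizontal, or lies over a point above which $\theta$ is regular. In a finite cover, $1+\ord_E$ is multiplied by the ramification index. So $\ord_E(f\omega_{ij})\geq-1$, with equality only if $E$ is a horizontal valuation, monomial in at most $r-2$ of the $y_k$. If its coprime weights are $w_k$, its inertia contains $\prod\sigma_k^{w_k}\neq1$. So the conditions hold along $E$. This proves (1) and the inclusion $\supset$ in (2).

Conversely, let $p\ne\infty$. Shifts do not change $\omega_{ij}$, and we can shift so that at least two forms, including $g_i$ or $g_j$, are non-zero at $p$. A component of the fibre over $p$ then has trivial inertia, and $\omega_{ij}$ has order zero along it. So $f$ has no pole at $p$. In another coordinate, the same argument at $\infty$ bounds $\deg f$.

In (3), for each $p\neq\infty$ we can write $J=\{i,j\}\sqcup\{k,l\}$ so that $\omega_{ij}\omega_{kl}$ is $y_J\Omega^2$ times a unit at $p$. The conditions are multiplicative. Using any such decomposition at $\infty$, we get $fy_J\Omega^2\in A_J$ for all polynomials $f$ of degree at most $\frac12\sum_{j\in J}|D_j|-4$.
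\end{proof}

For a set $P$ of four points, let $M(P)\cong\PP^1$ be the moduli space of stable rational curves marked by $P$. Its three boundary points are the splittings of $P$ into two pairs. The Klein group $\fV(P)$ of double transpositions acts trivially on $M(P)$, and consists of M\"obius maps when $P\subset\PP^1$.

\begin{remark}\label{rem:klein}
Let $|\Sigma_{ij}|=4$. By Lemma \ref{lem:forms}, $\phi^*\omega'_{ij}$ is a constant multiple of $\omega_{ij}$. The iterated residue of $\omega_{ij}$ on $C_{ij}$ is a non-zero regular form, independent up to sign of the order of deletion. An automorphism of the double cover $C_{ij}$ acting by $\pm1$ on this form induces an element of $\fV(\Sigma_{ij})$. So the isomorphism $M(\Sigma_{ij})\to M(\Sigma'_{ij})$ given by $\alpha_{ij}$ depends only on $\phi$. It sends the cross-ratio $\lambda_{ij}\in M(\Sigma_{ij})$ of $\Sigma_{ij}\subset\PP^1$ to $\lambda'_{ij}$. By Lemma \ref{lem:link}, it respects the splittings and exchange bijections given by all third indices.
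\end{remark}

\begin{proposition}\label{prop:torelli}
Let $\bg$ be non-linear and let $\phi\colon Y_\bg\dashrightarrow Y_{\bg'}$ be a $\Gamma$-equivariant birational map. Then some $\alpha\in\PGL_2(\kk)$ maps $\Sigma_{ij}$ to $\Sigma'_{ij}$ for all $i,j$.
\end{proposition}

\begin{proof}
We use induction on $r$. The case $r=2$ is clear, and all tetrahedral tuples are equivalent under shifts and $\PGL_2$. So let $r\geq3$ and assume that there is a far pair.

\emph{Step 1. Maps preserving the fibration.}
If $\phi^*K=K$, we may assume that $\phi$ is a map over $\PP^1$. Lemma \ref{lem:forms}(1) gives $\phi^*\omega'_{ij}\in K\omega_{ij}$ for all $i,j$. Taking ratios, $\phi$ is given by $y_i'=c_iy_i$ with $c_i\in K^*$. So $g_i'c_i^2/g_i$ is independent of $i$, and $\Sigma_{ij}=\Sigma'_{ij}$.

If some $A_J$ has dimension at least two, a ratio of two of its elements is a non-constant function in $K\cap\phi^*K$. As $K$ is algebraically closed in $\kk(Y_\bg)$, this forces $\phi^*K=K$. We may thus assume, for both tuples, that $\dim A_J\leq1$ for all $J$. In particular $|\Sigma_{ij}|=4$ for all far pairs.

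\emph{Step 2. Three indices, say $1,2,3$, are pairwise far.}
Shift both tuples so that $D_1,D_2,D_3$ are disjoint sets of two points. By Lemma \ref{lem:forms}(3), every $|D_k|$ is $0$ or $2$. The empty set is the only set near all of $D_1,D_2,D_3$. So if $D_k=\emptyset$, then $D'_k=\emptyset$, and the map $\alpha$ given by induction for $\bg_{\hat k}$ works for $\bg$.

Assume that all $g_k$ are quadratic. For far pairs $\omega_{ij}=y_iy_j\Omega$, and each index is far from one of $1,2,3$. Taking ratios, $\phi$ preserves every $y_k/y_1$ up to a constant. We absorb these constants into the $g'_k$. Then $\phi$ is a map of double covers of $\PP^{r-1}$, so the discriminants of the binary forms $\sum g_ky_k^2$ and $\sum g'_ky_k^2$ agree up to a square.

The first discriminant is $\sum_{k,l}\langle g_k,g_l\rangle y_k^2y_l^2$, where $\langle\ ,\ \rangle$ is the polar form of the discriminant on binary quadrics. It is square-free, since the Gram matrix has rank at least two and non-zero diagonal entries. The same holds for $\bg'$, so after a common rescaling the Gram matrices agree. The span of the $g_k$ is non-degenerate, because the coprime forms $g_1,g_2$ span a non-degenerate plane; likewise for $\bg'$. By Witt's theorem, $g_k\mapsto g'_k$ extends to an element of $\mathrm O_3=\{\pm1\}\times\PGL_2$. This gives $\alpha$.

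\emph{Step 3. No three indices are pairwise far.}
Let $1,2$ be far. Normalise so that $\alpha_{12}=\mathrm{id}$, $D_1=D'_1=\emptyset$ and $D_2=D_2'=P$. Put $\fV=\fV(P)$ and $R_k=\{v\in\fV\mid vD_k=D_k'\}$ for $k\geq3$. It suffices to show that the $R_k$ have a common element. We use Remark \ref{rem:klein} throughout.

Call $k$ \emph{even} if it is near both $1$ and $2$. Then $D_k\subset P$, and $D'_k$ is $D_k$ or $P\setminus D_k$. So $R_k$ is a coset of the stabiliser of $D_k$, a subgroup of order two.

Otherwise call $k$ \emph{odd}. It is near exactly one $\epsilon_k\in\{1,2\}$, and $\Sigma_{\epsilon_kk}=\{p_k,e_k\}$ with $p_k\in P$ and $e_k\notin P$. Let $v_k\in\fV$ send $p_k$ to $p'_k$. The point of $M(P)$ obtained by moving $p_k$ to $e_k$ equals the one obtained by moving $p'_k$ to $e'_k$. Hence $v_ke_k=e'_k$, and $R_k=\{v_k\}$.

If $k$ is odd and $l$ is even, they are near exactly when $p_k\in\Sigma_{\epsilon_kl}$. So $v_k\in R_l$.

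Let $k,l$ be odd, and write $p,e,q,f$ for $p_k,e_k,p_l,e_l$. To prove $v_k=v_l$, we show that the element $w\in\fV$ sending $p$ to $q$ is the same for both tuples.

Suppose that $\epsilon_k=\epsilon_l$, say both equal $1$. Then $k,l$ are far from $2$, hence near each other, so $p=q$ or $e=f$. The composite of the exchange bijections $\Sigma_{12}\to\Sigma_{k2}\to\Sigma_{l2}\to\Sigma_{12}$ is the identity in the first case, and the transposition $(p\,q)$ in the second. Its action on $M(P)$ determines $w$.

Suppose that $\epsilon_k=1$ and $\epsilon_l=2$, so that $\Sigma_{kl}=P\sd\{p,e\}\sd\{q,f\}$. If $p=q$, then either $|\Sigma_{kl}|=6$, or $e=f$ and Lemma \ref{lem:forms}(3) applies to $\{1,2,k,l\}$. Both are excluded by Step 1. So $p\neq q$, and we must recover the splitting of $P$ containing $\{p,q\}$. If $k,l$ are near, then $e=f$, and this is the splitting of $\Sigma_{k2}$ given by $l$, carried to $P$ by exchange. If they are far, put the other two points of $P$ at $0$ and $\infty$. By exchange, the cross-ratios $\lambda_{12},\lambda_{kl},\lambda_{k2},\lambda_{1l}$ give the points
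\[
p/q,\qquad e/f,\qquad e/q,\qquad p/f
\]
of $M(P)$, in a coordinate where the required splitting is $1$ and the other two are $0$ and $\infty$. The involution $\lambda\mapsto pe/(qf\lambda)$ swaps the first two points and swaps the last two. It is the only such involution, since these pairs are distinct fibres of its quotient map. It swaps $0$ and $\infty$, and so singles out the required splitting.

We are done if some index is odd. Let all be even. Two indices giving the same splitting have complementary sets in both tuples, hence the same $R_k$. For $k,l$ giving different splittings, $R_k\cap R_l$ is a single element $v$. If $m$ gives the third splitting, the sub-tuple $\{1,k,l,m\}$ is linear or tetrahedral, and replacing $D_m$ by $P\setminus D_m$ switches the two cases. As linear sub-tuples correspond, $v\in R_m$.
\end{proof}

\begin{proposition}\label{prop:tori}
Let $\bg$ be non-linear. If a torus $T$ as in Proposition \ref{prop:over} exists, then $(\bn,\bg)$ satisfies \textup{(E2)}.
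\end{proposition}

\begin{proof}
A curve of positive genus carries no torus, so $r\geq3$. Call $\sigma_i$ \emph{vertical} if it inverts $T$ and acts trivially on $\kk(Y)^T$. The product of two vertical generators acts on the generic orbit and commutes with $T$, so it is the involution of $T$. Hence at most two generators are vertical. The number of generators inverting $T$ is even and positive, and at most one index lies outside $I$. So exactly two generators $\sigma_i,\sigma_j$ invert $T$. We work on smooth projective models on which $T$ and $\Gamma$ act.

\emph{Step 1. Restricting $T$.}
The torus cannot fix pointwise a $\Gamma$-stable prime divisor, since $\sigma_i$ would reverse its normal weight. Suppose that $\bg_{\hat k}$ is not linear, so that $E_k$ appears on the model. If $k\neq i,j$, then $T$ preserves $E_k$ and acts non-trivially on it. If $k\in\{i,j\}$, then $T$ does not preserve $E_k$, for otherwise each element would act on $E_k$ like its inverse. In that case $E_k$ meets the general orbit, so $\sigma_k$ is vertical.

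By iteration, for every $J\supset\{i,j\}$ with $\bg_J$ non-linear, $Y_J$ carries a torus normalised by $\Gamma$ and inverted by exactly $\sigma_i$ and $\sigma_j$. In particular $i,j$ are near.

\emph{Step 2. The elements $\sigma_i,\sigma_j$ are not both vertical.}
Suppose they are, and let $\tau\in T$ have order four. Then $\tau^2=\sigma_i\sigma_j$, and conjugation by $\tau$ swaps $\sigma_i,\sigma_j$ and fixes the other generators. So $\tau$ is an equivariant birational map to the variety of the tuple with $g_i,g_j$ swapped. In particular $|\Sigma_{ik}|=|\Sigma_{jk}|$ for all $k\neq i,j$.

By Lemma \ref{lem:tetra}, $\bg$ is not tetrahedral. So either some $k$ is far from both $i$ and $j$, or there is a far pair $k,l$ whose members are near both $i$ and $j$. Restrict to $\{i,j,k\}$ or $\{i,j,k,l\}$ respectively. By Step 1, $\sigma_i$ and $\sigma_j$ are vertical there as well. We may therefore assume $r=3$ or $r=4$.

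Let $r=3$, and shift so that the three sets are disjoint. Then $|D_i|=|D_j|=1$ and $|D_k|\geq3$. Choose the model so that the quotient by $T$ is a morphism to a curve $B\cong\PP^1$. The curves with non-trivial inertia dominating $B$ are the double covers $C_{ik},C_{jk}$ and the two sections fixed by $T$. These sections are disjoint and swapped by $\sigma_i$, so they contain no $\Gamma$-fixed point. Linked points thus have the same image in $B$. For $p\in D_k$, the points of $C_{jk}$ and $C_{ik}$ over $p$ are linked and are ramified over $B$. So $\tau$ maps one to the other. The induced M\"obius map $\Sigma_{jk}\to\Sigma_{ik}$ fixes $D_k$ pointwise, hence is the identity. This gives $D_i=D_j$, a contradiction.

Let $r=4$. The map $\tau$ preserves the line $A_{kl}=\kk\,\omega_{kl}$, and $\tau^2$ acts trivially on it. So $\tau^*\omega_{kl}=\pm\omega_{kl}$. By Remark \ref{rem:klein}, $\tau$ acts trivially on $M(\Sigma_{kl})$, and so $i$ and $j$ give the same splitting of $\Sigma_{kl}$. Then $\Sigma_{ij}=\Sigma_{ik}\sd\Sigma_{jk}$ has $0$ or $4$ elements, a contradiction.

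\emph{Step 3. Conclusion.}
Say $\sigma_j$ is not vertical. Then $n_j=1$, and $\bg_{\hat\jmath}$ is linear by Step 1. Shift so that $|D_k|=1$ for all $k\neq j$. As $j$ is near $i$ and $\bg$ is not linear, $D_j$ consists of three points and contains $D_i$.
\end{proof}

\section{Maximality of the automorphism groups}\label{sec:max}

Two examples account for the exceptional pairs.

\begin{example}\label{ex:linear}
In case (E1) the equation has the form $t_0A(x)+t_1B(x)=0$. Projection to $\PP^n$ is birational, and it conjugates $G_{\bn,\bg}$ to a proper subgroup of $\PGL_{n+1}$.
\end{example}

\begin{example}\label{ex:cubic}
In case (E2) apply Lemma \ref{lem:pencil}, with $g_1=m_1$ after rescaling. The pencil involves $x_1$ and $w_1$ only through $q_1(x_1)+w_1^2$. So the factor $\SO_{n_1}$ extends to $\SO_{n_1+1}$, which moves the $G_{\bn,\bg}$-invariant function $w_1/w_2$. Hence $G_{\bn,\bg}$ is not maximal.
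\end{example}

\begin{theorem}\label{thm:main}
Let $n\geq4$.
\begin{enumerate}
\item $\Autz(\cB_\ba)$ is maximal if and only if $a_1=0$, and $G_{\bn,\bg}$ is maximal if and only if $(\bn,\bg)$ is not exceptional.
\item If $X$ is a quadric fibration and $\Autz(X)$ is maximal, a fibrewise biregular map conjugates $\Autz(X)$ to one of these groups.
\item Two of these maximal groups are conjugate if and only if either both are of the first kind with $\ba=\ba'$, or both are of the second kind and, after renumbering, $\bn=\bn'$ and some $\alpha\in\PGL_2(\kk)$ satisfies $\alpha(\Sigma_{ij})=\Sigma'_{ij}$ for all $i,j$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The first claim is Proposition \ref{prop:smooth}. Exceptional pairs give non-maximal groups by the two examples. If $\bg$ is not linear and $G_{\bn,\bg}$ is not maximal, then Lemma \ref{lem:nonruled} and Propositions \ref{prop:over} and \ref{prop:tori} give (E2).

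(2) This follows from Proposition \ref{prop:structure}. It holds in fact for every maximal group acting as in Subsection \ref{sec:structure}.

(3) Only the groups of the first kind have a dense orbit, and they are covered by Proposition \ref{prop:smooth}. For the second kind, the condition is sufficient because the $\Sigma_{ij}$ determine the $D_i$ up to a shift.

Conversely, let $\psi$ conjugate $G=G_{\bn,\bg}$ to $G'=G_{\bn',\bg'}$. It is an isomorphism between open sets of the form \eqref{eq:model}. The connected stabilisers of points there are the conjugates of the image $H$ of $\prod H_i$. Composing with an element of $G'$, we may assume that $\psi$ takes $H$ to $H'$. The pair $(\Lie G,\Lie H)$ is in a unique way a direct sum of indecomposable pairs, namely the $(\so_{n_i},\so_{n_i-1})$ with $i\in I$. So, after renumbering, $\bn=\bn'$ and $\psi$ matches the factors. It then restricts to a birational map of fixed loci $Y_\bg\dashrightarrow Y_{\bg'}$. Considering the normalisers of the $H_i$ shows that this map commutes with each $\sigma_i$. Proposition \ref{prop:torelli} concludes.
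\end{proof}

\begin{theorem}\label{thm:contain}
All the groups $\Autz(\cB_\ba)$ and $G_{\bn,\bg}$ lie in maximal subgroups. For $n\geq4$, the same holds for $\Autz(X)$ for all $n$-dimensional quadric fibrations $X$ if and only if $n\in\{4,6\}$.
\end{theorem}

\begin{proof}
\emph{Step 1. The two families.}
For $G_{\bn,\bg}$, use Example \ref{ex:linear} if $\bg$ is linear, and the bound of Proposition \ref{prop:over} otherwise.

Consider $\PP(\bigoplus_{i=0}^{n-1}\OO(b_i))$ with $0=b_0\leq b_1\leq\cdots$. Its connected automorphism group is transitive on the locus where some coordinate with $b_i=0$ is non-zero. If $b_1=0$, the complement has codimension at least two. If $b_1>0$, this locus is the complement of $\{t_0=t_1=0\}$ in $\PP(1,1,b_1,\dots,b_{n-1})$. The action extends to that space, because its anticanonical class is ample. In both cases Lemma \ref{lem:poles} gives a maximal group containing the given one.

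Now let $G$, acting as in Subsection \ref{sec:structure}, preserve an isotropic line bundle $\cW$. Projection conjugates it to a group acting on $\PP(\cE/\cW)$, and an equivariant bundle on $U$ extends equivariantly to $\PP^1$. So $G$ lies in a maximal subgroup. This covers $\Autz(\cB_\ba)$ when $a_1>0$.

\emph{Step 2. The dimensions $4$ and $6$.}
By Proposition \ref{prop:structure} and Step 1, we may assume that $G$ preserves an isotropic subbundle $\cW$ of rank at least two. Then $\cV=\cW^\perp/\cW$ has rank one or three. It extends to an equivariant bundle on $\PP^1$ with an everywhere non-degenerate form, valued in an equivariant line bundle $\cL$. In rank one this is clear. In rank three, take a smooth equivariant completion of the associated conic bundle and contract $(-1)$-curves in the fibres.

Extend $\cW$ equivariantly too. Near each $p\notin U$ choose an isometric splitting of the flag $\cW\subset\cW^\perp\subset\cE$, and extend $\cE$ as
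\[
\cW(Np)\oplus\cV\oplus(\cW^\vee\otimes\cL)(-Np).
\]
The form is non-degenerate at $p$. The matrix of the action is block triangular, and its diagonal blocks are regular along $G\times\{p\}$. The other blocks become regular for $N\gg0$. So $G$ acts on a smooth quadric bundle over $\PP^1$, that is, on some $\cB_\ba$, and Step 1 applies.

\emph{Step 3. The other dimensions.}
Let $n=5$ or $n\geq7$. Let $g$ be a square-free quartic and $q$ a non-degenerate form in $n-4$ variables. Put
\[
X=\{\langle x,y\rangle+q(z)+gz_0^2=0\}\subset\PP\big(\OO(2)^{\oplus2}\oplus\OO^{\oplus(n-4)}\oplus\OO(-2)\oplus\OO(-2)^{\oplus2}\big),
\]
with coordinates $(x,z,z_0,y)$. By Remark \ref{rem:transitive}, $\Autz(X)$ stabilises no horizontal divisor.

Suppose that it lies in a maximal group $G'$. By Lemma \ref{lem:poles}, the fields in $\Lie G'$ are regular over a dense open subset of $\PP^1$, and they descend to it since the fibres are proper. By the Lefschetz principle we may integrate them over $\mathbb C$. This shows that $G'$ permutes the general fibres by isomorphisms. So $G'$ acts as in Subsection \ref{sec:structure} on a bundle with the same generic fibre. Indeed, we can take an open part of $X$ if $G'$ is trivial on the base, and $G'\times^{G'_t}X_t$ for general $t$ otherwise. The groups $G_{\bn,\bg}$ have no dense orbit in a general fibre. By the proof of Theorem \ref{thm:main}(2), a fibrewise biregular map therefore conjugates $G'$ to some $\Autz(\cB_\ba)$.

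On $\cB_\ba$ the isotropic $x$-plane extends to a subbundle $\cW$. The bundle $\cW^\perp/\cW$ is everywhere non-degenerate, with generic form proportional to $q(z)+gz_0^2$. For $n=5$ this is a binary form, so its discriminant $g$ has even order at every point. For $n\geq7$, the action of $\SO(q)$ splits the bundle orthogonally as $(\kk^{n-4}\otimes\mathcal M_1)\oplus\mathcal M_0$, with line bundles $\mathcal M_i$. The form identifies $\mathcal M_0^{2}$ with $\mathcal M_1^{2}$, and again $g$ has even order everywhere. This contradicts the choice of $g$.
\end{proof}

\end{document}
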